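\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{A Short Proof of Measurable Brooks's Theorem for Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Higgins: if a Borel directed graph has in-degrees and out-degrees at most $d \geq 3$ and contains no complete symmetric directed graph on $d+1$ vertices, then it has measurable and Baire-measurable $d$-dicolorings. The proof uses no list colorings, Gallai trees, or recoloring, and it treats measure and category together. It assumes neither the finite nor the undirected case of the theorem.
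\end{abstract}

\maketitle

\section{Introduction}

Coloring the vertices of a finite graph one after another shows that $d+1$ colors suffice when all degrees are at most $d$. Brooks determined when one of these colors can be saved.

\begin{thm}
\cite{brooks} Let $d \geq 3$. A finite graph with degrees at most $d$ and no clique on $d+1$ vertices has a proper $d$-coloring.
\end{thm}

For Borel graphs, the bound $d+1$ can be attained by a Borel coloring \cite{kst}, but Marks \cite{marks} showed that the bound $d$ cannot, even for acyclic graphs. Conley, Marks, and Tucker-Drob recovered it by allowing the coloring to be non-Borel on a small set.

\begin{thm}\label{thm:cmt}
\cite[Theorem~1.2]{cmt} Let $d \geq 3$. A Borel graph with degrees at most $d$ and no clique on $d+1$ vertices has a measurable proper $d$-coloring for each Borel probability measure, and a Baire-measurable one for each compatible Polish topology.
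\end{thm}

The corresponding notion for directed graphs, due to Neumann-Lara \cite{nl}, is that of a \emph{dicoloring}: a coloring of the vertices under which no directed cycle is monochromatic. Brooks's theorem for dicolorings of finite digraphs is due to Mohar \cite{mohar} and Harutyunyan and Mohar \cite{hm}, and Aboulker and Aubian \cite{aa} have given four further proofs. Higgins established the following common extension of that result (for $d \geq 3$) and Theorem~\ref{thm:cmt}.

\begin{thm}\label{thm:main}
\cite[Theorem~1.6]{higgins} Let $d \geq 3$, and let $D$ be a Borel digraph on a standard Borel space $X$ in which all in-degrees and out-degrees are at most $d$. Suppose that $D$ contains no complete symmetric digraph on $d+1$ vertices. Then:
\begin{enumerate}
\item $D$ has a $\mu$-measurable $d$-dicoloring for every Borel probability measure $\mu$ on $X$.
\item $D$ has a $\tau$-Baire-measurable $d$-dicoloring for every Polish topology $\tau$ generating the Borel sets of $X$.
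\end{enumerate}
\end{thm}

The proof in \cite{higgins}, which is the only one we know of, follows the plan of \cite{cmt}. It first obtains a Borel list-dicoloring theorem for components that are not Gallai trees, by locating suitable cycles and shifting colors around them with lemmas from \cite{hm}. It then counts the ends of the remaining components and applies the one-ended subforest theorem \cite[Theorem~1.5]{cmt}.

Our purpose is to prove Theorem~\ref{thm:main} without these results. We divide the components according to a simpler criterion. If a component has a vertex that is not a cut vertex, then one minimal choice produces a finite set that can be colored last (Proposition~\ref{prop:cut}), and this gives a Borel dicoloring. If every vertex is a cut vertex, then a minimal spanning forest branches at least once in every three steps (Proposition~\ref{prop:forest}). We dismantle this forest at random and color each vertex as it drops out. In both cases the coloring is greedy, and no color is ever changed.

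Several ingredients are adapted from earlier work. The greedy arguments of Section~\ref{sec:greedy} come from \cite{kst,cmt,higgins}, and the dismantling is a variant of the treatment of ample forests in \cite[Section~3]{cmt}. Copying a color to create a repetition is a step in Zaj\k{a}c's proof of Brooks's theorem \cite{zajac}, and end-blocks are used in Lov\'asz's \cite{lovasz}. We prove everything we need from these sources, apart from the standard facts in Section~\ref{sec:prelim}. What we contribute is the division by cut vertices, together with the short arguments for Propositions~\ref{prop:cut} and~\ref{prop:forest} that make it work.

\section{Preliminaries}\label{sec:prelim}

A \emph{Borel digraph} on $X$ is an irreflexive Borel subset of $X^2$, whose elements are called \emph{arcs}. A \emph{dicycle} is a directed cycle, possibly of length $2$. A digraph is \emph{complete symmetric} if every ordered pair of distinct vertices is an arc. We write $N^+(x)$ and $N^-(x)$ for the sets of out-neighbors and in-neighbors of $x$, and we call them the two \emph{sides} of $x$.

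From now on, $D$, $X$, and $d$ are as in Theorem~\ref{thm:main}, and the colors are $0, \dots, d-1$. Let $G$ be the underlying undirected graph of $D$; its degrees are at most $2d$. Unless we say otherwise, neighbors, edges, distances, and connectivity refer to $G$. For $S \subseteq X$, we write $D[S]$ and $G[S]$ for the induced subgraphs, and $\partial S$ for the set of vertices outside $S$ with a neighbor in $S$. A \emph{cut vertex} of a connected graph is a vertex whose removal disconnects it.

We fix Borel linear orders on $X$ and on the set of edges, and we use them whenever a choice among finitely many objects is needed. By the Lusin--Novikov theorem \cite[Theorem~18.10]{kechris}, quantifying over the vertices or finite subsets of a component preserves Borelness. We also use three standard facts.

\begin{enumerate}
\item[(F1)] A Borel graph with all degrees less than $k \in \N$ has a Borel proper $k$-coloring \cite[Proposition~4.6]{kst}.
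\item[(F2)] A finite connected graph with a cut vertex has at least two \emph{end-blocks}, that is, blocks containing exactly one cut vertex. Here blocks have at least two vertices. A vertex that is not a cut vertex lies in just one block, which contains all of its neighbors. See \cite[Section~3.1]{diestel}.
\item[(F3)] Let $\Omega$ and $X$ be Polish spaces with Borel probability measures, and let $B \subseteq \Omega \times X$ be Borel. If $B^x = \{\omega : (\omega,x) \in B\}$ is null for every $x$, then $B_\omega = \{x : (\omega,x) \in B\}$ is null for almost every $\omega$ (Fubini). If $B^x$ is meager for every $x$, then $B_\omega$ is meager for comeagerly many $\omega$ (Kuratowski--Ulam \cite[Theorem~8.41]{kechris}).
\end{enumerate}

\section{Definable Greedy Dicolorings}\label{sec:greedy}

Given a partial coloring, call a color \emph{safe} for an uncolored vertex $x$ if it is missing from at least one side of $x$. Each side has at most $d$ elements, so a vertex with an uncolored neighbor always has a safe color.

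Suppose that we extend a partial dicoloring in a well-ordered sequence of stages, using only safe colors and never coloring two neighbors at the same stage. Then the result is again a partial dicoloring. Indeed, on a dicycle that becomes fully colored in this process, consider a vertex colored at the latest stage. Its predecessor and successor were colored before it, and its color differs from that of one of them.

Our first proposition is a form of \cite[Theorem~4.3]{higgins}, with a rank in place of a one-ended function. We order $\N^2$ and $\N^3$ lexicographically.

\begin{prop}\label{prop:rank}
Let $Y \subseteq X$ and $r : Y \to \N^2$ be Borel. Suppose that every $x \in Y$ has a neighbor $y$ such that $y \notin Y$ or $r(y) > r(x)$. Then $D[Y]$ has a Borel $d$-dicoloring.
\end{prop}

\begin{proof}
By (F1), there is a Borel proper coloring $\kappa : X \to \N$ of $G$. At stage $(r(x), \kappa(x)) \in \N^3$, give $x \in Y$ its least safe color. There is one, because the neighbor $y$ is still uncolored. There are countably many stages, so by induction the coloring is Borel.
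\end{proof}

Next we consider finite sets that can be left until the end.

\begin{defn}
A nonempty finite connected set $F \subseteq X$ is \emph{reducible} if, however $\partial F$ is colored, the vertices of $F$ can then be colored one at a time, in some order, with safe colors.
\end{defn}

Reducibility depends only on the finite digraph $D[F \cup \partial F]$ and its subset $F$, so it is a Borel property. Let $Z$ be the union of the components that contain a reducible set; this set is Borel. To color $Z$, we reserve a family of reducible sets and apply Proposition~\ref{prop:rank} to what is left. The rank is adapted from \cite[Proposition~3.1]{cmt}.

\begin{prop}\label{prop:borel}
The digraph $D[Z]$ has a Borel $d$-dicoloring.
\end{prop}

\begin{proof}
Say that two sets \emph{touch} if they intersect or are joined by an edge. For each $n$, a connected set of size $n$ touches boundedly many others of that size. So by (F1), the reducible sets split into countably many Borel families, none of which contains two touching sets. Go through these families in turn, keeping each set that touches no set kept earlier. The union $R$ of the kept sets is Borel and meets every component in $Z$.

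For $x \in Z \setminus R$, let $p(x)$ be the least neighbor of $x$ that is closer to $R$. Let $h(x)$ be the number of vertices from which $x$ can be reached by iterating $p$, and set
\[
r(x) = \begin{cases} (0, h(x)) & \text{if $h(x)$ is finite,} \\ (1, \operatorname{dist}(x,R)) & \text{otherwise.} \end{cases}
\]
If $h(x)$ is finite, then $p(x) \in R$ or $r(p(x)) > r(x)$. If $h(x)$ is infinite, then so is $h(y)$ for one of the finitely many $y$ with $p(y) = x$, and then $r(y) > r(x)$. By Proposition~\ref{prop:rank}, $D[Z \setminus R]$ has a Borel $d$-dicoloring.

Now every kept set $F$ has its boundary colored. Choose for each $F$ the least order and coloring that witness reducibility, and at stage $i$ color the $i$th vertex of each $F$ that has one. Distinct kept sets do not touch, so this gives a Borel $d$-dicoloring of $D[Z]$.
\end{proof}

\section{Measurable Brooks's Theorem for Dicolorings}

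It remains to color $W = X \setminus Z$. If a vertex $x$ has a side with fewer than $d$ elements, then $\{x\}$ is reducible. So both sides of every vertex in $W$ have exactly $d$ elements. We need just one other kind of reducible set; compare Case~2 of the proof in \cite{zajac}.

\begin{prop}\label{prop:copy}
Let $S$ be a finite connected set that contains a side of a vertex $x \notin S$. Suppose that some $y \in S$ has a side containing both $x$ and a vertex $z \notin S \cup \{x\}$. Then $S \cup \{x\}$ is reducible.
\end{prop}

\begin{proof}
The set $S \cup \{x\}$ is connected, and $z$ lies in its boundary. Once the boundary is colored, give $x$ the color of $z$. This is safe, since one side of $x$ is entirely uncolored. Then color $S$ in order of decreasing distance from $y$ in $G[S]$. Each vertex other than $y$ has an uncolored neighbor when its turn comes. Finally, $y$ has a safe color because a color is repeated on one of its sides.
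\end{proof}

The next proposition takes the place of Gallai's theorem and its directed analogue. It is the only point at which we use the absence of complete symmetric digraphs.

\begin{prop}\label{prop:cut}
Every vertex $x \in W$ is a cut vertex of its component.
\end{prop}

\begin{proof}
Let $C$ be the component of $x$, and suppose that $C \setminus \{x\}$ is connected. Put $N = N^+(x)$, and let $S \subseteq C \setminus \{x\}$ be a smallest finite connected set containing $N$. By minimality, every vertex of $S \setminus N$ is a cut vertex of $G[S]$. Since $C$ contains no reducible set, Proposition~\ref{prop:copy} gives $N^-(y) \subseteq S \cup \{x\}$ for each $y \in N$. Thus each $y \in N$ has $d-1$ in-neighbors in $S$.

Suppose that $G[S]$ has a cut vertex, and consider an end-block of $G[S]$. All but one of its vertices are non-cut vertices, and so belong to $N$. Such a vertex has at least $d-1$ neighbors in the block, so the block has at least $d$ vertices, of which at least $d-1$ are non-cut vertices. By (F2), two end-blocks give $2(d-1) \leq |N| = d$, which contradicts $d \geq 3$.

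Hence $S = N$. Writing $F = N \cup \{x\}$, we therefore have $N^-(y) = F \setminus \{y\}$ for every $y \in N$. Since $D[F]$ is not complete symmetric, some $y \in N$ sends no arc to $x$, and so has an out-neighbor $z \notin F$. Take any $x' \in N \setminus \{y\}$. The set $F \setminus \{x'\}$ is connected and is a side of $x'$, while $N^+(y)$ contains both $x'$ and $z$. By Proposition~\ref{prop:copy}, $F$ is reducible, a contradiction.
\end{proof}

We now pass to a forest. Let $T$ be an acyclic subgraph of $G[W]$ with vertex set $W$. A \emph{branch vertex} of $T$ is a vertex of $T$-degree at least $3$. Following \cite{cmt}, except that we allow isolated vertices, we call $T$ \emph{ample} if no vertex has $T$-degree $1$ and every ray (one-way infinite path) in $T$ contains a branch vertex. The forest in the next proof is the free minimal spanning forest; see \cite{lps}.

\begin{prop}\label{prop:forest}
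The graph $G[W]$ contains an ample Borel forest with no isolated vertices.
\end{prop}

\begin{proof}
Let $T$ consist of the edges of $G[W]$ that are not the greatest edge of any cycle. Then $T$ is Borel and acyclic. It also has the following property.
\begin{itemize}
\item[$(*)$] If $S$ is a nonempty finite subset of a component $C \subseteq W$, then every component $Q$ of $G[C \setminus S]$ is joined to $S$ by an edge of $T$.
\end{itemize}
Indeed, any cycle through the least edge between $Q$ and $S$ uses a second such edge, which is greater.

By Proposition~\ref{prop:cut} and $(*)$ for singletons, all $T$-degrees are at least $2$. So it suffices to rule out a path $u, v, w$ in $T$ whose three vertices have $T$-degree $2$. For such a path, let $C$ be its component in $G$ and let $S = \{u,v,w\}$. At most two edges of $T$ leave $S$. Since $u$ is a cut vertex, some component of $G[C \setminus \{u\}]$ avoids the adjacent vertices $v$ and $w$. It is a component of $G[C \setminus S]$ with boundary $\{u\}$. In the same way, there is one with boundary $\{w\}$. Since $v$ has at least $d \geq 3$ neighbors, there is a third, whose boundary contains $v$. This contradicts $(*)$.
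\end{proof}

A \emph{thread} of an ample forest is a path joining two distinct branch vertices whose inner vertices all have degree $2$ in the forest. Each edge of the forest lies in exactly one thread. Since every tail of a ray contains a branch vertex, every ray contains a whole thread. As in \cite[Section~3]{cmt}, we use the fact that sparse deletions preserve ampleness. Put $k = 16d^2$.

\begin{prop}\label{prop:prune}
The threads of an ample Borel forest $T$ can be split into $k$ Borel classes so that deleting the edges of the threads in any one class leaves an ample forest, in which no branch vertex of $T$ is isolated.
\end{prop}

\begin{proof}
Say that two distinct threads \emph{conflict} if some thread, possibly one of the two, shares an endpoint with each of them. A thread shares an endpoint with fewer than $4d$ threads, itself included, so it conflicts with fewer than $k$. By (F1), there are $k$ Borel classes with no conflict inside a class.

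Delete one class. A branch vertex loses at most one edge, and a vertex of degree $2$ loses both of its edges or neither. So no branch vertex becomes isolated, and no vertex of degree $1$ appears. A surviving ray contains a thread $P$ of $T$. If both endpoints of $P$ lost an edge, then the deleted threads at these endpoints would be distinct, as $T$ is acyclic, and would conflict. Hence an endpoint of $P$ is still a branch vertex.
\end{proof}

To finish, we delete classes repeatedly and choose the sequence of classes by (F3). Introducing such a parameter is a standard device; for a recent use in digraph coloring, see \cite{bhsw}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define ample Borel forests $T_s$ for $s \in k^{<\N}$ as follows. Let $T_\emptyset$ be given by Proposition~\ref{prop:forest}. Given $T_s$, apply Proposition~\ref{prop:prune} to it, and obtain $T_{s^\frown i}$ by deleting the $i$th class.

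Give $\Omega = k^\N$ the product topology and the uniform product measure. For an edge $e$ of $T_\emptyset$, let $\Omega_e$ be the closed set of all $\omega$ such that $e \in T_{\omega \res n}$ for every $n$. An edge of $T_s$ is missing from exactly one of the $k$ forests $T_{s^\frown i}$, so $\Omega_e$ has measure at most $(1 - 1/k)^n$ for every $n$. Thus $\Omega_e$ is null and, being closed, nowhere dense. Let
\[
B = \{(\omega, x) \in \Omega \times W : \omega \in \Omega_e \text{ for some edge $e$ of $T_\emptyset$ in the $G$-component of $x$}\}.
\]
Then $B$ is Borel and each $B_\omega$ is a union of components. Since components are countable, each $B^x$ is null and meager.

We claim that $D[W \setminus B_\omega]$ has a Borel $d$-dicoloring for every $\omega \in \Omega$. For $x \in W \setminus B_\omega$, there is a last $n = n(x)$ such that $x$ is not isolated in $T_{\omega \res n}$. By Proposition~\ref{prop:prune}, $x$ is an inner vertex of a thread of $T_{\omega \res n}$ that is deleted at the next step. Traverse this thread starting from its lesser endpoint, let $j(x)$ be the position of $x$ on it, and let $y$ be the vertex after $x$. If $y$ is an inner vertex, then $n(y) = n(x)$ and $j(y) = j(x) + 1$. Otherwise $y$ is a branch vertex of $T_{\omega \res n}$, so $n(y) > n(x)$. The claim follows from Proposition~\ref{prop:rank} with $r(x) = (n(x), j(x))$.

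By (F3), we may fix $\omega$ such that $B_\omega$ is $\mu$-null in case (1), or $\tau$-meager in case (2). The claim and Proposition~\ref{prop:borel} give a Borel $d$-dicoloring of $D[X \setminus B_\omega]$. Each component inside $B_\omega$ is disjoint from $B_{\omega'}$ for some $\omega'$, because $B^x \neq \Omega$ for all $x$, and so by the claim it has a $d$-dicoloring as well. Choose one for each of these components. Altogether we obtain a $d$-dicoloring of $D$ that is Borel outside $B_\omega$, and hence is $\mu$-measurable or $\tau$-Baire-measurable, respectively.
\end{proof}

\section{Future Directions}

Higgins also shows that a bounded-degree Borel digraph with no Gallai tree among its components is Borel degree-list-dicolorable \cite[Theorem~1.8]{higgins}. We have neither used nor reproved that theorem. Our count of end-blocks in Proposition~\ref{prop:cut} relies on all sides having the same size $d \geq 3$, which need not hold in the list setting.

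\begin{quest}
Can Proposition~\ref{prop:cut} be adapted to give a comparably short proof of the Borel degree-list-dicoloring theorem?
\end{quest}

\begin{thebibliography}{BHSW26}

\bibitem[AA21]{aa} P. Aboulker and G. Aubian, \emph{Four proofs of the directed Brooks' theorem}, arXiv:2109.01600, 2021.

\bibitem[BHSW26]{bhsw} A. Bernshteyn, E. Hou, F. Shinko, and F. Weilacher, \emph{Randomized Borel $(2d+1)$-coloring of digraphs}, arXiv:2609.21286, 2026.

\bibitem[Bro41]{brooks} R. L. Brooks, \emph{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem[CMT16]{cmt} C. T. Conley, A. S. Marks, and R. D. Tucker-Drob, \emph{Brooks's theorem for measurable colorings}, Forum Math. Sigma \textbf{4} (2016), e16.

\bibitem[Die17]{diestel} R. Diestel, \emph{Graph theory}, 5th ed., Graduate Texts in Mathematics, vol. 173, Springer, 2017.

\bibitem[Hig24]{higgins} C. Higgins, \emph{Measurable Brooks's theorem for directed graphs}, Fund. Math.; arXiv:2405.00991, 2024. Theorem numbers refer to the arXiv version.

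\bibitem[HM11]{hm} A. Harutyunyan and B. Mohar, \emph{Gallai's theorem for list coloring of digraphs}, SIAM J. Discrete Math. \textbf{25} (2011), 170--180.

\bibitem[Kec95]{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem[KST99]{kst} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Lov75]{lovasz} L. Lov\'asz, \emph{Three short proofs in graph theory}, J. Combin. Theory Ser. B \textbf{19} (1975), 269--271.

\bibitem[LPS06]{lps} R. Lyons, Y. Peres, and O. Schramm, \emph{Minimal spanning forests}, Ann. Probab. \textbf{34} (2006), 1665--1692.

\bibitem[Mar16]{marks} A. S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[Moh10]{mohar} B. Mohar, \emph{Eigenvalues and colorings of digraphs}, Linear Algebra Appl. \textbf{432} (2010), 2273--2277.

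\bibitem[NL82]{nl} V. Neumann-Lara, \emph{The dichromatic number of a digraph}, J. Combin. Theory Ser. B \textbf{33} (1982), 265--270.

\bibitem[Zaj18]{zajac} M. Zaj\k{a}c, \emph{A short proof of Brooks' theorem}, arXiv:1805.11176, 2018.

\end{thebibliography}

\end{document}
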